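\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{Remark}{Remark}
\def\torus{{\mathbb T}}
\def\real{{\mathbb R}}
\def\integer{{\mathbb Z}}
\def\co{\operatorname{co}}

\title[Locking and equilibria in quasi-periodic media]
{Resonances, locking and equilibrium configurations in quasi-periodic media:
global theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We develop an Aubry--Mather theory for Frenkel--Kontorova chains in
quasi-periodic media, for potentials of any size and with no Diophantine
conditions.

The main result is a nonlinear gap labelling theorem: the density of the ground
states can stay constant on an interval of chemical potentials only if it
resonates with the medium. This holds in every minimal, uniquely ergodic medium,
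including quasicrystals, and the interaction need not be convex. For periodic
media and the harmonic chain, it is Mather's theorem on the differentiability of
the minimal average action.

For the harmonic chain we also show that ground states which are not locked are
totally ordered. Finally, for every frequency, resonant or not, either the
ground states slide or the equilibrium equation has a bounded monotone hull
function, without any counterterm. The first alternative cannot be removed, but
an explicit inequality on the potential excludes it.
\end{abstract}

\maketitle

\section{Introduction}

We study, with no smallness assumption, the functional equation
\begin{equation}\label{eq:main}
\mathscr E[h](\sigma)\equiv h(\sigma+\omega\alpha)+h(\sigma-\omega\alpha)-2h(\sigma)
-\partial_\alpha V(\sigma+\alpha h(\sigma))+\lambda=0 .
\end{equation}
Here $V\in C^2(\torus^d)$, the vector $\alpha\in\real^d$ has rationally
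independent components, $\partial_\alpha=\alpha\cdot\nabla$, and the unknown is
$h:\torus^d\to\real$. A solution is called a \emph{hull function}. Writing
$V_\theta(x)=V(\theta+x\alpha)$, it gives configurations
$x_n=n\omega+h(\theta+n\omega\alpha)$ which satisfy
\begin{equation}\label{eq:EL}
x_{n+1}+x_{n-1}-2x_n-V_\theta'(x_n)+\lambda=0 .
\end{equation}
These are equilibria, with mean spacing $\omega$, of a chain of atoms lying on a
quasi-periodic substratum and pulled by a force $\lambda$. The spacing
$\omega>0$ is \emph{resonant} if $\omega\,k\cdot\alpha\in\integer$ for some
$k\in\integer^d\setminus\{0\}$.

For periodic media there is a global theory. Monotone hull functions exist for
every $\omega$, and recurrent ground states are ordered \cite{ALD83,Mat82}. The
spacing of the ground states, as a function of the parameters, locks only at
rational values \cite{Mat90,Ban94}. Su and de la Llave \cite{SL12} pointed out
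that no comparable theory was available for quasi-periodic media. We prove
counterparts of these three facts.
\begin{enumerate}
\item Locking occurs only at resonant spacings. Locked ground states stay at
bounded distance from a linear configuration (Theorem~\ref{thm:label}).
\item At the other spacings, ground states are totally ordered
(Theorem~\ref{thm:order}).
\item Unless ground states pass through every point of the medium,
\eqref{eq:main} with $\lambda=0$ has a bounded monotone solution
(Theorem~\ref{thm:hull}).
\end{enumerate}
For instance, if $\min\partial_\alpha^2V<-2$, then hull functions exist for
every $\omega>0$ and every $\alpha$ (Corollary~\ref{cor:all}).

\subsection{The method of varying the chemical potential}

The periodic proofs compare a minimizer with its integer translates, or use
periodic solutions of a Hamilton--Jacobi equation. A quasi-periodic medium has
no exact translations, and bounded correctors may fail to exist \cite{LS03}.

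We let the number of atoms vary, at a cost $\mu$ per atom, and study the compact
set of all subsolutions of the corresponding Hamilton--Jacobi equation in all
translates of the medium. No continuous choice of subsolution is available.
However, convexity produces an invariant family in which any two members over
the same environment come arbitrarily close somewhere on the line. This is
enough to construct a continuous map from the medium to the circle, and the
homotopy class of this map is the resonance $k$.

To construct equilibria we let $\mu$ depend on the position. It changes only at
places which the atoms avoid, so it does not appear in \eqref{eq:EL}.

\subsection{Comparison with earlier work}

KAM theory gives smooth solutions of \eqref{eq:main} near approximate ones, in
particular for small $V$, when $\omega\alpha$ is Diophantine \cite{SL12}; see
\cite{ALSWY24,HY26} for recent extensions. For resonant $\omega$, de la Llave,
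Su and Zhang obtained formal expansions \cite{LSZa} and a KAM theorem in which a
counterterm is added to the potential \cite{LSZb}. For sufficiently large
non-degenerate potentials, the anti-integrable limit gives equilibria of any
rotation number \cite{Tre19,DS25}. Minimizers were studied in \cite{GGP06} for
quasicrystals and in \cite{GPT17} for minimal media. Our ground states are the
calibrated configurations of \cite{GPT17}, taken at a variable level.

For linear Schr\"odinger operators, the plateaus of the integrated density of
states are labelled by the frequency module \cite{JM82}, or more generally by
the Schwartzman group \cite{Joh86}. For quasi-periodically forced circle maps,
mode locking implies resonance \cite{BJ09}. Those proofs start from an action on
a circle bundle over the medium. The ground states of a chain come with no such
action, and for non-convex interactions they have no order structure.

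\subsection{Symmetry and monotonicity of the equation}\label{sec:symmetry}

Put $(\Gamma_th)(\sigma)=t+h(\sigma+t\alpha)$. Then
$\mathscr E[\Gamma_th](\sigma)=\mathscr E[h](\sigma+t\alpha)$. We call $h$
\emph{monotone} if $t\mapsto\Gamma_th(\sigma)$ is nondecreasing for every
$\sigma$. The operator
\begin{equation}\label{eq:T}
\mathscr Th=h+\bigl(2+\|\partial_\alpha^2V\|_\infty\bigr)^{-1}\mathscr E[h]
\end{equation}
preserves the pointwise order and commutes with every $\Gamma_t$.

\section{Preliminaries}

This section adapts standard variational tools (see \cite{ALD83,GPT17}) to
chains with a variable number of atoms.

\subsection{Media and their labels}

A \emph{medium} is a compact metric space $M$ with a continuous flow $\tau_t$
which is minimal and has a unique invariant probability measure $\nu$. Its
points are called environments. The potential is a continuous function
$V:M\to\real$, normalized by $\min V=0$, such that each
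$V_\theta(x)=V(\tau_x\theta)$ is $C^1$ in $x$. The medium is
\emph{quasi-periodic} if $M=\torus^d$ and $\tau_t\theta=\theta+t\alpha$.

For a continuous map $\varphi:M\to\real/\integer$, let
$\varphi_\theta:\real\to\real$ be the continuous lift of
$x\mapsto\varphi(\tau_x\theta)-\varphi(\theta)$ with $\varphi_\theta(0)=0$. By
unique ergodicity, $\varphi_\theta(x)/x$ converges uniformly to a constant
$w(\varphi)$. These constants form the countable \emph{Schwartzman group}
$\mathfrak S$ \cite{Sch57}. On $\torus^d$, every $\varphi$ is the sum of some
$k\cdot\theta$, $k\in\integer^d$, and a continuous real function. So in a
quasi-periodic medium
\begin{equation}\label{eq:torus}
\varphi_\theta(x)=(k\cdot\alpha)\,x+O(1),\qquad
\mathfrak S=\{k\cdot\alpha:k\in\integer^d\}.
\end{equation}

The interaction between neighbors is any $U\in C^1([0,\infty))$ with $U(0)=0$
and $U(s)/s\to\infty$ as $s\to\infty$. Some results use the further assumption
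\begin{itemize}
\item[(H)] $U(s)=s^2/2$, and the first two derivatives $V',V''$ of $V$ along the
flow exist and are continuous on $M$.
\end{itemize}

\subsection{Minimal chains}

A \emph{chain} from $x$ to $y$ is a sequence of atoms
$x=x_0\le\dots\le x_n=y$ with $n\ge1$. Its \emph{bonds} are the intervals
$[x_j,x_{j+1}]$. Given a continuous site energy $A\ge0$, its energy is
\[
\sum_{j=0}^{n-1}\bigl[U(x_{j+1}-x_j)+A(x_j)\bigr].
\]
Let $\Phi_A(x,y)$ be the infimum of the energy over all chains from $x$ to $y$,
with any number of atoms. A chain attaining it is \emph{$A$-minimal}. Segments
of minimal chains are minimal. If $A_k\to A$ locally uniformly, then a limit of
$A_k$-minimal chains with a fixed number of bonds is $A$-minimal, because
competitors can be rescaled affinely to nearby endpoints.

\begin{lemma}\label{lem:chains}
Let $0<a_0\le A\le a_1$. There are positive constants $R,K$, depending on
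$U,a_1$, and $r,C$, depending on $U,a_0,a_1$, with the following properties.
\begin{itemize}
\item[(a)] Minimal chains exist between any $x\le y$. Their bonds have length at
most $R$, and at least $r$ if there are two or more bonds.
\item[(b)] $\Phi_A(x,\cdot)$ is $K$-Lipschitz on $[x,\infty)$.
\item[(c)] $0\le\Phi_A(x,y)+\Phi_A(y,z)-\Phi_A(x,z)\le C$ for $x\le y\le z$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $U(s)\ge-cs$ for some $c$, so a chain with $n$ bonds has energy at least
$na_0-c(y-x)$. Hence the infimum is attained. Choose $R\ge1$ such that
$U(s)>\lceil s\rceil(\max_{[0,1]}|U|+a_1)$ for $s>R$. Cutting a bond of length
$s>R$ into $\lceil s\rceil$ equal bonds then lowers the energy.

Put $K=1+\max_{[0,R+1]}|U'|$ and $r=\min(1,a_0/3K)$. If a bond shorter than $r$
has a neighbor, deleting their common atom changes the energy by at most
$2Kr-a_0<0$. This proves (a). Moving the last atom by at most $r$ gives (b).
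Concatenating two chains, or inserting the atom $y$ in a chain, gives (c).
\end{proof}

For $A=V_\theta+\mu$ we speak of \emph{$\mu$-minimal} chains and write
$\Phi_\mu(\theta;x,y)$. For $\mu>0$ this function is jointly continuous, since
the number of bonds is locally bounded. We call $\mu$ the chemical potential.

A \emph{$\mu$-ground state}, $\mu\ge0$, is a nondecreasing sequence
$(u_n)_{n\in\integer}$ whose finite segments are all $\mu$-minimal. For $\mu>0$
its bonds have lengths in $[r,R]$, and limits of minimal chains from $-T$ to $T$
give ground states in every environment. The set
\[
\mathscr N_\mu=\{\theta\in M:\ \text{some $\mu$-ground state in the environment
$\theta$ has an atom at }0\}
\]
is closed.

\begin{lemma}\label{lem:pressure}
For $\mu>0$, the limit $P(\mu)=\lim_{T\to\infty}\Phi_\mu(\theta;0,T)/T$ exists,
uniformly in $\theta$, and does not depend on $\theta$. The function $P$ is
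concave and increasing, and $P(\mu)/\mu\to0$ as $\mu\to\infty$. If a
$\mu$-minimal chain of length $T$ has $n$ bonds, then, uniformly as
$T\to\infty$,
\begin{equation}\label{eq:density}
P'(\mu+)-o(1)\le n/T\le P'(\mu-)+o(1).
\end{equation}
\end{lemma}

\begin{proof}
Fix $\ell\ge1$. Cut $[0,T]$ at the points of $t+\ell\integer$, apply
Lemma~\ref{lem:chains}, and average over $t\in[0,\ell]$. This gives
\[
\Phi_\mu(\theta;0,T)=\frac1\ell\int_0^T\Phi_\mu(\tau_t\theta;0,\ell)\,dt
+O(T/\ell+\ell).
\]
Unique ergodicity now gives the uniform limit, and shows that $P=\lim P_\ell$,
where $P_\ell(\mu)=\ell^{-1}\int\Phi_\mu(\theta;0,\ell)\,d\nu$. Concavity is
inherited from $\Phi_\mu$. The inequality
$\Phi_{\mu'}\le\Phi_\mu+n(\mu'-\mu)$ gives \eqref{eq:density}, and
$n\ge T/R$ shows that $P$ is increasing. Finally, equally spaced chains give
$P(\mu)\le(U(s)+\max V+\mu)/s$ for every $s>0$.
\end{proof}

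Thus $P'(\mu)$ is the density of the ground states, and its graph is the devil's
staircase of the model.

\subsection{Subactions}

Fix $\theta$ and $\mu>0$. A \emph{subaction} is a $K$-Lipschitz function
$S:\real\to\real$ such that
\begin{equation}\label{eq:sub}
S(y)-S(x)\le U(y-x)+V_\theta(x)+\mu\qquad\text{for all }x\le y.
\end{equation}
It \emph{calibrates} a nondecreasing sequence $(u_n)_{n\in\integer}$ if
\eqref{eq:sub} is an equality on each bond. Summing \eqref{eq:sub} shows that a
calibrated sequence is a ground state.

\begin{lemma}\label{lem:sub}
\begin{itemize}
\item[(a)] Every ground state is calibrated by a subaction.
\item[(b)] If $S$ calibrates $u$, then $S$ is differentiable at $u_n$, with
derivative $U'(u_n-u_{n-1})$.
\item[(c)] Let $S$ calibrate $u$, let $\tilde S$ be another subaction, and put
$G=S-\tilde S$. Then $G(u_n)$ is nondecreasing in $n$. If $\tilde S$ also
calibrates some sequence, then for all $s,t$
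\begin{equation}\label{eq:compare}
|G(t)-G(s)|\le\delta(s)+\delta(t)\le4KR,
\end{equation}
where $\delta(t)=\max_{0\le x\le R}|G(t+x)-G(t)|$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), take a locally uniform subsequential limit of
$\Phi_\mu(\theta;u_m,\cdot)-\Phi_\mu(\theta;u_m,0)$ as $m\to-\infty$.

For $y$ near $u_n$, \eqref{eq:sub} gives
\begin{equation}\label{eq:sandwich}
\begin{split}
S(y)&\le S(u_{n-1})+U(y-u_{n-1})+V_\theta(u_{n-1})+\mu,\\
S(y)&\ge S(u_{n+1})-U(u_{n+1}-y)-V_\theta(y)-\mu .
\end{split}
\end{equation}
Both bounds are differentiable and are equalities at $y=u_n$. This proves (b).

The increment $G(u_{n+1})-G(u_n)$ is the defect in \eqref{eq:sub} for $\tilde S$
on the bond $[u_n,u_{n+1}]$, so it is nonnegative. For $s<t$, compare the values
of $G$ at the first atoms of $u$ in $[s,\infty)$ and in $[t,\infty)$. This gives
$G(t)-G(s)\ge-\delta(s)-\delta(t)$. Exchanging $S$ and $\tilde S$ gives the
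other half of \eqref{eq:compare}.
\end{proof}

\subsection{Harmonic chains}

In this subsection we assume (H), and $A$ is positive and $C^1$. Interior atoms
of an $A$-minimal chain satisfy
\begin{equation}\label{eq:ELA}
x_{j+1}+x_{j-1}-2x_j=A'(x_j).
\end{equation}
The next statement is a form of Aubry's crossing lemma.

\begin{lemma}\label{lem:cross}
Let $u,v$ be either two $A$-minimal chains with a common first or last atom, or
two sequences calibrated by the same subaction. Then no bond of one lies in the
interior of a bond of the other. If they share an atom which is interior to
both, then they have the same atoms on their common range.
\end{lemma}

\begin{proof}
Consider the spliced sequences $(\dots,u_j,v_{k+1},\dots)$ and
$(\dots,v_k,u_{j+1},\dots)$. Splicing changes the total energy by
$(v_k-u_j)(v_{k+1}-u_{j+1})$. This number is nonnegative: in the first case
because the two pairs of endpoints are preserved, and in the second by
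\eqref{eq:sub}. This excludes nested bonds.

If $u_j=v_k$ is interior to both, then the change is zero and the spliced
sequences are minimal too. Comparing \eqref{eq:ELA} for them and for $u$ gives
$u_{j\pm1}=v_{k\pm1}$. The recursion \eqref{eq:ELA} determines the other atoms.
\end{proof}

Let $N_A(x,y)$ denote the number of bonds of an $A$-minimal chain from $x$ to
$y$. The estimates below hold for any choice of the chains.

\begin{lemma}\label{lem:count}
If two $A$-minimal chains start at $x$ and end at or beyond $y$, then their
numbers of atoms in $(x,y)$ differ by at most one. The symmetric statement holds
for a common last atom. Moreover,
\begin{equation}\label{eq:additive}
|N_A(x,z)-N_A(x,y)-N_A(y,z)|\le3\qquad(x<y<z),
\end{equation}
and $P$ is $C^1$ on $(0,\infty)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cross}, the atoms of the two chains in $(x,y)$ either coincide
or alternate. Applying this on $(x,y)$ and on $(y,z)$ gives \eqref{eq:additive}.

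Locally, $\Phi_\mu$ is a minimum of finitely many affine functions of $\mu$, so
its one-sided derivatives in $\mu$ are numbers of bonds of minimal chains. Hence
the two one-sided derivatives of $P_\ell$ differ by at most $1/\ell$, and they
differ from those of $P_{2\ell}$ by at most $3/(2\ell)$. Along $\ell=2^j$ they
converge uniformly to one function, which is both left and right continuous.
This function is $P'$.
\end{proof}

\section{The main theorems}

\subsection{Statement of the results}

A spacing $\omega>0$ is \emph{locked} if $P$ is affine with slope $1/\omega$ on
some interval $[\mu_1,\mu_2]$, $0<\mu_1<\mu_2$.

\begin{theorem}\label{thm:label}
Consider any medium and any interaction $U$ as above. Suppose that $\omega$ is
locked on $[\mu_1,\mu_2]$. Then there are an integer $p\ge1$ and a continuous
map $\varphi:M\to\real/\integer$ such that
\[
p/\omega=w(\varphi)\in\mathfrak S .
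\]
For each $\mu\in(\mu_1,\mu_2)$ there is $C$ such that every $\mu$-minimal chain,
in every environment $\theta$, satisfies
\begin{equation}\label{eq:rigid}
|\varphi_\theta(x_n)-\varphi_\theta(x_0)-pn|\le C .
\end{equation}
In particular, in a quasi-periodic medium $\omega$ is resonant, and
$|x_n-x_0-n\omega|$ is bounded uniformly over these chains.
\end{theorem}

\begin{Remark}
For the harmonic chain in a periodic medium, Mather's minimal average action is
$\beta(\omega)=\sup_{\mu>0}(\omega P(\mu)-\mu)$ for $\omega>0$, and the locked
spacings are its corners. In that case Theorem~\ref{thm:label} says that $\beta$
is differentiable at irrational rotation numbers, which is the theorem of
\cite{Mat90}.
\end{Remark}

Now assume (H), and suppose that $\omega$ is not locked. Let $\mu(\omega)$ be
the unique $\mu>0$ with $P'(\mu)=1/\omega$ if there is one, and put
$\mu(\omega)=0$ otherwise. Since $P'$ is continuous and decreases to $0$, in
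both cases
\begin{equation}\label{eq:strict}
P'<1/\omega\ \text{ on }(\mu(\omega),\infty),\qquad
P'>1/\omega\ \text{ on }(0,\mu(\omega)).
\end{equation}
We call $\omega$ \emph{sliding} if $\mathscr N_{\mu(\omega)}=M$, and
\emph{pinned} otherwise. So every $\omega>0$ is locked, sliding or pinned.

\begin{theorem}\label{thm:order}
Assume \textup{(H)}. Suppose that $\omega$ is not locked and that
$\mu=\mu(\omega)>0$. Then all $\mu$-ground states have mean spacing $\omega$.
Any two of them in the same environment either have the same atoms or strictly
interlace. There is a continuous function $g:\mathscr N_\mu\to(0,\infty)$ such
that all of them satisfy $u_{n+1}=u_n+g(\tau_{u_n}\theta)$.
\end{theorem}

If such an $\omega$ is sliding and the medium is quasi-periodic, the graph of
$g$ is thus a continuous invariant torus of \eqref{eq:EL} with $\lambda=0$.

\begin{theorem}\label{thm:hull}
Assume \textup{(H)} and let the medium be quasi-periodic. If $\omega>0$ is not
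sliding, then \eqref{eq:main} with $\lambda=0$ has a bounded, monotone, Borel
solution, which satisfies the equation at every $\sigma\in\torus^d$. If $\omega$
is pinned, the same holds for all sufficiently small $|\lambda|$.
\end{theorem}

\begin{Remark}
For resonant $\omega$, the equilibrium equation of \cite{LSZa,LSZb} is
\eqref{eq:main} written in coordinates adapted to the resonance.
Theorem~\ref{thm:hull} solves it for every transversal phase and with no
counterterm. In exchange, the solutions are only Borel, and in the pinned case
we do not claim that they are minimizers. At a sliding spacing there may be no
bounded solution (Proposition~\ref{prop:example}). We do not know whether this
can happen for smooth $V$ and Diophantine $\omega\alpha$.
\end{Remark}

\section{Proof of Theorem~\ref{thm:label}}

\subsection{Outline of the proof}

Put $\Delta=\mu_2-\mu_1$, and fix constants $r,R,K$ valid for all
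$\mu\in[\mu_1,\mu_2]$. We first find a sequence calibrated by subactions $S_1$
for $\mu_1$ and $S_2$ for $\mu_2$. The difference $D=S_2-S_1$ increases by
exactly $\Delta$ along each bond, so it counts atoms.

Next we select a minimal family $Y$ of such pairs which is a proximal extension
of $M$. The values of $D$ modulo $\Delta$ on calibrated sequences are critical
values, so they form a null subset of a circle. On $Y$ this subset can only
rotate, and its position defines a map from $Y$ to a circle. Finally,
proximality and \eqref{eq:compare} show that this map is homotopic to one which
depends only on the environment.

\subsection{A common ground state}\label{sec:common}

Define the \emph{excess} of a chain as the sum, over $i=1,2$, of its
$\mu_i$-energy minus the value of $\Phi_{\mu_i}$ at its endpoints. It is
nonnegative. By the first inequality in Lemma~\ref{lem:chains}(c), it is at
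least the sum of the excesses of consecutive segments of the chain.

Let $\mu_*=(\mu_1+\mu_2)/2$. A $\mu_*$-minimal chain from $0$ to $T$ has at
least $T/R$ bonds. Its excess is $2\Phi_{\mu_*}-\Phi_{\mu_1}-\Phi_{\mu_2}$,
which is $o(T)$ because $P$ is affine. So for every $m$ there is a segment with
$2m$ bonds and excess less than $1/m$. Translate its middle atom to $0$ and take
a subsequential limit. We obtain, in some environment, a sequence which is a
ground state for both $\mu_1$ and $\mu_2$.

\subsection{A proximal extension of the medium}

Let $Z$ be the set of triples $\xi=(\theta,S_1,S_2)$, where $S_i$ is a subaction
for $(\theta,\mu_i)$ and $S_i(0)=0$. With locally uniform convergence, $Z$ is a
compact metrizable space. The fibers of $\pi(\xi)=\theta$ are convex, and the
flow
\[
T_t\xi=\bigl(\tau_t\theta,\ S_1(t+\cdot)-S_1(t),\ S_2(t+\cdot)-S_2(t)\bigr)
\]
is affine on fibers. A \emph{track} of $\xi$ is a sequence calibrated by both
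$S_1$ and $S_2$. The set $X$ of triples which have a track is closed and
invariant. It is nonempty by Section~\ref{sec:common} and
Lemma~\ref{lem:sub}(a).

The extreme point argument in the next proof comes from the theory of
irreducible affine flows of Furstenberg and Glasner; see \cite{Gla75}.

\begin{lemma}\label{lem:proximal}
There is a minimal set $Y\subset X$ with the following property. If
$\xi_1,\dots,\xi_m\in Y$ lie in one fiber, then there are times $t_k$ such that
$T_{t_k}\xi_1,\dots,T_{t_k}\xi_m$ converge to the same point.
\end{lemma}

\begin{proof}
For a closed invariant set $F\subset Z$, let $\co F$ be the set of barycenters
of probability measures carried by single fibers of $F$. It is invariant, has
convex fibers, and is closed by weak compactness of measures.

We claim that every minimal subset of $\co X$ lies in $X$. Let
$\bar\xi=(\theta,\bar S_1,\bar S_2)\in\co X$, and choose
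$(\theta,S_1,S_2)\in X$ with a track $u$. Integrating \eqref{eq:compare} against
a measure which represents $\bar\xi$ gives $|S_i-\bar S_i|\le4KR$. By
Lemma~\ref{lem:sub}(c), the sequence $(S_i-\bar S_i)(u_n)$ is nondecreasing, so
its increments tend to zero. These increments are the defects of $\bar S_i$ on
the bonds of $u$. Hence every limit point of $T_{u_n}\bar\xi$ as $n\to\infty$
has a track. So every orbit closure in $\co X$ meets $X$, and the claim follows.

By Zorn's lemma, choose $Q\subset\co X$ minimal among nonempty closed invariant
sets with convex fibers. Let $Y\subset Q$ be a minimal set, so that
$Y\subset X$. Let $e$ be an extreme point of a fiber of $Q$.

Given $\xi_1,\dots,\xi_m$, let $\bar\xi\in Q$ be their average and let $F$ be
its orbit closure. Then $\co F=Q$ by the choice of $Q$. A probability measure on
a compact convex set whose barycenter is an extreme point is a Dirac mass, so
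$e\in F$. Choose $t_k$ such that $T_{t_k}\bar\xi\to e$ and each $T_{t_k}\xi_j$
converges. The limits lie in the fiber of $Q$ containing $e$, and their average
is $e$. So they all equal $e$.
\end{proof}

Since $M$ is minimal, $\pi(Y)=M$.

\subsection{A map from the extension to the circle}

For $\xi\in Y$ put $D_\xi=S_2-S_1$. On a track,
$D_\xi(u_{n+1})-D_\xi(u_n)=\Delta$. Define
\[
L(\xi)=\{D_\xi(u_0)\bmod\Delta:\ u\text{ is a track of }\xi\}
\subset\real/\Delta\integer .
\]
Tracks can be indexed so that $u_0\in[0,R]$. Therefore
$\{(\xi,a):a\in L(\xi)\}$ is closed. Also
\begin{equation}\label{eq:Lshift}
L(T_t\xi)=L(\xi)-D_\xi(t).
\end{equation}
By Lemma~\ref{lem:sub}(b), $D_\xi$ has derivative zero at every atom of every
track. The image of the set where a function of one variable has zero derivative
is Lebesgue null. Hence $L(\xi)$ is a nonempty, proper, closed subset of the
circle. (Arguments of Sard type are used in a similar way for the quotient Aubry
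set in \cite{Mat03}.)

\begin{lemma}\label{lem:chi}
There are an integer $p\ge1$ and a continuous map $\chi:Y\to\real/\integer$ such
that
\begin{equation}\label{eq:chi}
\chi(T_t\xi)=\chi(\xi)+\frac p\Delta D_\xi(t)\pmod1 .
\end{equation}
\end{lemma}

\begin{proof}
Fix $\xi_0\in Y$ and put $L_0=L(\xi_0)$. Any $\xi\in Y$ lies in the orbit
closure of $\xi_0$, and conversely. By \eqref{eq:Lshift} and closedness, there
are $a,a'$ with
\[
L_0-a\subset L(\xi),\qquad L(\xi)-a'\subset L_0 .
\]
A rotation which maps a closed set into itself maps it onto itself, since its
positive iterates accumulate at its inverse. Applying this to the rotation by
$-a-a'$ gives $L(\xi)=L_0-a$.

The stabilizer of $L_0$ is a proper closed subgroup of the circle, so it is
finite, of some order $p$. Thus $a$ is determined modulo $\Delta/p$, and we put
$\chi(\xi)=pa/\Delta$. Equation \eqref{eq:chi} follows from \eqref{eq:Lshift}.

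If $\xi_k\to\xi$, $L(\xi_k)=L_0-a_k$ and $a_k\to a$, then
$L_0-a\subset L(\xi)$. Both sets are rotations of $L_0$, so they are equal.
Hence $\chi$ is continuous.
\end{proof}

\subsection{Descent to the medium}

\begin{lemma}\label{lem:descent}
There are continuous maps $\varphi:M\to\real/\integer$ and $b:Y\to\real$ such
that $\varphi\circ\pi=\chi+b\pmod 1$.
\end{lemma}

\begin{proof}
Let $Y^{(2)}$ be the compact set of pairs of points of $Y$ in the same fiber.
For $(\xi,\tilde\xi)\in Y^{(2)}$ put
\[
H(t)=\frac p\Delta\bigl(D_\xi(t)-D_{\tilde\xi}(t)\bigr),\qquad
\varrho(t)=\frac p\Delta\bigl(\delta_1(t)+\delta_2(t)\bigr),
\]
where $\delta_i$ is defined as in Lemma~\ref{lem:sub}(c) for
$G=S_i-\tilde S_i$. By \eqref{eq:compare}, the intervals
$[H(t)-\varrho(t),H(t)+\varrho(t)]$ intersect pairwise. By
Lemma~\ref{lem:proximal}, $\inf\varrho=0$. So there is a unique number
$\psi(\xi,\tilde\xi)$ such that
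\begin{equation}\label{eq:psi}
|\psi(\xi,\tilde\xi)+H(t)|\le\varrho(t)\qquad\text{for all }t .
\end{equation}
For fixed $t$, both $H(t)$ and $\varrho(t)$ are continuous functions of the
pair. Choosing $t$ with $\varrho(t)$ small in \eqref{eq:psi} shows that $\psi$
is continuous on $Y^{(2)}$.

Along the times $t_k$ of Lemma~\ref{lem:proximal} we have $H(t_k)\to-\psi$ and
$\chi(T_{t_k}\xi)-\chi(T_{t_k}\tilde\xi)\to0$. By \eqref{eq:chi},
\begin{equation}\label{eq:lift}
\chi(\xi)-\chi(\tilde\xi)=\psi(\xi,\tilde\xi)\pmod1 .
\end{equation}
The same lemma, applied to three points in a fiber, gives
\begin{equation}\label{eq:cocycle}
\psi(\xi_1,\xi_2)+\psi(\xi_2,\xi_3)=\psi(\xi_1,\xi_3).
\end{equation}

For each $\theta$ choose $\xi_\theta\in Y$ over $\theta$, and extend
$\psi(\cdot,\xi_\theta)$ from its fiber to a continuous function
$q_\theta:Y\to\real$. By \eqref{eq:cocycle} and compactness, the inequality
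\begin{equation}\label{eq:approx}
|q(\xi)-q(\tilde\xi)-\psi(\xi,\tilde\xi)|<1/30
\end{equation}
holds with $q=q_\theta$ for all pairs in $Y^{(2)}$ over some neighborhood of
$\theta$. Combining finitely many $q_\theta$ with a partition of unity on $M$
gives a continuous $q:Y\to\real$ which satisfies \eqref{eq:approx} on all of
$Y^{(2)}$.

By \eqref{eq:lift}, the function $F=\exp(2\pi i(\chi-q))$ oscillates by less
than $1/4$ on each fiber. So $|F-F(\xi_\theta)|<1/2$ over a neighborhood of
$\theta$. A second partition of unity gives a continuous $f:M\to\mathbb C$ with
$|f\circ\pi-F|<1/2$. Then $f$ does not vanish, and $(f\circ\pi)/F$ has a
continuous logarithm. We take $\varphi=\frac1{2\pi}\arg f$.
\end{proof}

\subsection{End of the proof}

By Lemmas~\ref{lem:chi} and \ref{lem:descent}, for $\xi\in Y$ over $\theta$,
\begin{equation}\label{eq:phiD}
\varphi_\theta(t)=\frac p\Delta D_\xi(t)+b(T_t\xi)-b(\xi)
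=\frac p\Delta D_\xi(t)+O(1).
\end{equation}
Let $\mu=\mu_1+s\Delta$ with $0<s<1$. The function $S=(1-s)S_1+sS_2$ is a
subaction for $\mu$ which calibrates the tracks of $\xi$. Joining $x$ to $y$
through the atoms of a track gives $\Phi_\mu(\theta;x,y)\le S(y)-S(x)+C$, with a
uniform constant $C$.

If a $\mu$-minimal chain from $x$ to $y$ has $n$ bonds, then summing
\eqref{eq:sub} for $S_i$ gives
\[
S_i(y)-S_i(x)\le S(y)-S(x)+C+n(\mu_i-\mu),\qquad i=1,2 .
\]
These two inequalities say that
\[
-\frac Cs\le D_\xi(y)-D_\xi(x)-n\Delta\le\frac C{1-s}.
\]
With \eqref{eq:phiD}, this proves \eqref{eq:rigid}. Dividing \eqref{eq:rigid} by
the length of the chain and using \eqref{eq:density} gives $w(\varphi)=p/\omega$.
The last assertion of the theorem follows from \eqref{eq:torus}. \qed

\section{Proofs of Theorems~\ref{thm:order} and \ref{thm:hull}}

\subsection{Proof of Theorem~\ref{thm:order}}

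The statement on the mean spacing follows from \eqref{eq:density}. Let $u,v$ be
$\mu$-ground states in one environment, calibrated by $S$ and $\tilde S$
respectively. We show that $S$ also calibrates $v$.

Put $G=S-\tilde S$. By Lemma~\ref{lem:sub}(c), $G$ is bounded, $G(u_n)$ is
nondecreasing, and $G(v_n)$ is nonincreasing. If these two sequences have the
same limit at $+\infty$ and the same limit at $-\infty$, then both are constant,
and $S$ calibrates $v$.

Suppose instead that the limits differ at one end. Translate by $u_n$, with $n$
tending to that end, subtract constants from the subactions, and take a
subsequential limit. Keeping the same notation, we obtain an environment in
which $S$ and $\tilde S$ each calibrate both $u$ and $v$, and
\[
G(u_n)=0,\qquad G(v_n)=c\ne0\qquad\text{for all }n .
\]
Exchanging $S$ and $\tilde S$ if necessary, we assume $c>0$. By
Lemma~\ref{lem:cross}, we can index the sequences so that $u_n<v_n<u_{n+1}$. Put
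$z_{2n}=u_n$, $z_{2n+1}=v_n$ and $I_k=[z_k,z_{k+1}]$. The formulas
\[
\hat S=S+nc\ \text{ on }I_{2n},\qquad
\hat S=\tilde S+(n+1)c\ \text{ on }I_{2n+1}
\]
define a continuous function. Let
\[
\kappa(x,y)=\tfrac12(y-x)^2+V_\theta(x)+\mu+c-\hat S(y)+\hat S(x).
\]
Then $\kappa\ge0$ on each square $I_k\times I_{k+2}$, and
$\kappa(z_k,z_{k+2})=0$. Moreover,
\[
\kappa(x,y)+\kappa(x',y')-\kappa(x,y')-\kappa(x',y)=(x'-x)(y-y').
\]
For $x\in I_k$ and $y\in I_{l+2}$ this gives
\begin{align*}
\kappa(x,y)&\ge\kappa(x,z_{k+3})+\kappa(z_{k+1},y)\ge\kappa(z_{k+1},y)
&&\text{if }l>k,\\
\kappa(x,y)&\ge\kappa(x,z_{k+2})+\kappa(z_k,y)\ge\kappa(z_k,y)
&&\text{if }l<k.
\end{align*}
Since $z_{k+1}\in I_{k+1}$ and $z_k\in I_{k-1}$, induction on $|l-k|$ shows that
$\kappa\ge0$ everywhere. As $\kappa$ vanishes on the bonds of $u$, the sequence
$u$ is also a $(\mu+c)$-ground state. Therefore
$P(\mu+c)-P(\mu)=c/\omega=cP'(\mu)$. By concavity, $P$ is affine on
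$[\mu,\mu+c]$. So $\omega$ is locked, a contradiction.

Thus any two ground states in one environment are calibrated by a common
subaction. By Lemma~\ref{lem:cross}, they coincide or interlace. In particular,
for $\theta\in\mathscr N_\mu$ the atom $g(\theta)$ which follows $0$ is uniquely
determined. The function $g$ is bounded and has closed graph, so it is
continuous. \qed

\subsection{Equilibria with bounded deviation in the pinned case}

The idea of changing a parameter inside the gaps of a minimizing set comes from
Mather's construction of connecting orbits \cite{Mat93}. Here
Lemma~\ref{lem:count} allows us to choose the changes by feedback, so that the
errors do not accumulate.

\begin{prop}\label{prop:steer}
Assume \textup{(H)} and let $\omega$ be pinned. For all sufficiently small
$|\lambda|$, equation \eqref{eq:EL} has, in some environment, a solution with
$\sup_{n\in\integer}|x_n-n\omega|<\infty$.
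\end{prop}

\begin{proof}
\emph{Step 1: a set which atoms avoid.} Write $\mu=\mu(\omega)$. Choose a
nonempty open set $O\subset M$ with $\overline O\cap\mathscr N_\mu=\emptyset$.
Constant sequences at zeros of $V_\theta$ are $0$-ground states, so $V+\mu>0$ on
$\overline O$.

There are $\epsilon>0$ and $m\ge1$ with the following property. If $A>0$,
$|A-V_\theta-\mu|\le2\epsilon$, and $x$ is an atom of an $A$-minimal chain with
at least $m$ bonds on each side, then $\tau_x\theta\notin\overline O$.
Otherwise we could let $\epsilon\to0$ and $m\to\infty$, translate $x$ to $0$,
and use the bound $R$ on the bonds to obtain a point of
$\overline O\cap\mathscr N_\mu$. We decrease $\epsilon$ so that
$V+\mu\ge3\epsilon$ on $\overline O$, and so that $\mu\ge3\epsilon$ if $\mu>0$.

Let $C_0$ bound $N_A$ on intervals of length at most $1$ on which
$\epsilon\le A\le\max V+\mu+2\epsilon$. Put $C_1=C_0+6+1/\omega$.

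\emph{Step 2: sparse and dense blocks.} Given a large $T$, call an interval $I$
a \emph{block} for $\theta$ if $T-1\le|I|\le2T$ and
$\tau_x\theta\in\overline O$ at both endpoints $x$. We claim that there are $T$
and $\eta\in(0,\epsilon]$ such that each block has numbers
$w^\pm\in[-\epsilon,\epsilon]$ for which $A^\pm=V_\theta+\mu+w^\pm\ge\eta$ on
$I$ and, for all choices of minimal chains,
\begin{equation}\label{eq:blocks}
N_{A^-}(I)<|I|/\omega-C_1,\qquad N_{A^+}(I)>|I|/\omega+C_1 .
\end{equation}
By \eqref{eq:density} and \eqref{eq:strict}, for large $T$ we can take
$w^-=\epsilon$. If $\mu>0$, we can also take $w^+=-\epsilon$ and
$\eta=\epsilon$.

Let $\mu=0$. By minimality, for large $T$ the minimum of $V_\theta$ on any block
is at most $\epsilon$. Fix such a $T$. The minimum is attained at a point $x_*$
at distance at least $2\epsilon/\|V'\|_\infty$ from the endpoints. Take
$w^+=\eta-V_\theta(x_*)$. With $C_2=\|V''\|_\infty$ we have
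$A^+(x)\le\eta+C_2(x-x_*)^2$.

Inserting an atom $x$ in a bond $[a,a']$ of a minimal chain cannot lower the
energy, so $(x-a)(a'-x)\le A^+(x)$. Put $\Lambda=4+4C_2$ and let
$s\ge\sqrt\eta$. If the interval $(x_*+s,x_*+\Lambda s)$ lies in $I$ and
contains no atom, then the choice $x=x_*+2s$ gives
$(\Lambda-2)s^2\le(1+4C_2)s^2$, which is false. Taking
$s=\Lambda^j\sqrt\eta$, $j=0,1,\dots$, shows that $N_{A^+}(I)\to\infty$ as
$\eta\to0$, uniformly over blocks. This proves the claim.

Up to translation, the pairs $(\theta,I)$ form a compact set on which $w^\pm$
are continuous. Since limits of minimal chains are minimal, there is
$\eta'\in(0,\eta/2]$ such that \eqref{eq:blocks} remains true when $A^\pm$ are
perturbed by at most $\eta'$ in the supremum norm.

\emph{Step 3: feedback.} Fix $\theta$. By minimality there is $\ell\in(0,1)$
such that the points $y$ with $\tau_{[y,y+\ell]}\theta\subset O$ occur with
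bounded gaps. The number $\ell$ and the bound on the gaps depend only on $O$, so
we may assume that $T$ was chosen larger than this bound. Choose such points
$y_0<y_1<\cdots$ with $T\le y_{k+1}-y_k\le2T$. Put $J_k=[y_k,y_k+\ell]$ and
$I_k=[y_k+\ell,y_{k+1}]$. Each $I_k$ is a block.

For small $|\lambda|$ there is a $C^1$ function $W_\lambda$ with
$|W_\lambda|\le\eta'$ and $W_\lambda'=-\lambda$ on every $I_k$. We construct
\[
A=V_\theta+\mu+W_\lambda+W
\]
on $[y_0,\infty)$ by induction, starting from $W(y_0)=W'(y_0)=0$ and $e_0=0$.
Once $A$ is defined on $[y_0,y_k]$, $k\ge1$, put
\[
e_k=N_A(y_0,y_k)-(y_k-y_0)/\omega .
\]
On $I_k$, let $W$ be the constant $w^-$ if $e_k\ge0$ and the constant $w^+$ if
$e_k<0$. On $J_k$, interpolate so that $W$ is $C^1$ and $|W|\le\epsilon$. Then
$A\ge\epsilon$ on $J_k$ and $A\ge\eta/2$ on $I_k$.

By \eqref{eq:additive}, the increment $e_{k+1}-e_k$ differs from
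$N_A(I_k)-|I_k|/\omega$ by at most $C_1$. By \eqref{eq:blocks}, it is negative
when $e_k\ge0$ and positive when $e_k<0$. It is also bounded independently of
$k$, by Lemma~\ref{lem:chains}. Hence the sequence $e_k$ is bounded.

Take an $A$-minimal chain $(x_n)$ from $y_0$ to $y_k$. By
Lemma~\ref{lem:count}, it has $(y_j-y_0)/\omega+O(1)$ atoms in $(y_0,y_j)$ for
each $j\le k$. So $|x_n-y_0-n\omega|$ is bounded independently of $n$ and $k$.
By Step 1, all its atoms except the first and last $m$ avoid the intervals
$J_j$. At these atoms $A'=V_\theta'-\lambda$, so \eqref{eq:ELA} is
\eqref{eq:EL}. Translate the middle atom to $0$, give it the index $0$, and let
$k\to\infty$ along a subsequence.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hull}}

By Theorem~\ref{thm:label} in the locked case, and by
Proposition~\ref{prop:steer} in the pinned case, some environment $\theta$ has a
solution of \eqref{eq:EL} with $|x_n-n\omega|\le B_0$. Put $B=B_0+\omega$. Let
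$\mathscr B$ be the compact set of pairs
$(\sigma,v)\in\torus^d\times[-B,B]^{\integer}$ such that $n\omega+v_n$ solves
\eqref{eq:EL} in the environment $\sigma$.

For each $t$, the sequence $x_{n+\lfloor t/\omega\rfloor}-t$ gives a point of
$\mathscr B$ over $\theta+t\alpha$. So $\mathscr B$ projects onto $\torus^d$.
Let $h_+(\sigma)$ and $h_-(\sigma)$ be the largest and smallest values of $v_0$
over $\sigma$. The set $\mathscr B$ is invariant under
$(\sigma,(v_n))\mapsto(\sigma\pm\omega\alpha,(v_{n\pm1}))$. Evaluating
\eqref{eq:EL} at $n=0$ for an extremal $v$ therefore gives
$\mathscr E[h_+]\ge0\ge\mathscr E[h_-]$.

With the notation of Section~\ref{sec:symmetry}, put
\[
\underline h=\sup_{t\le0}\Gamma_th_+,\qquad \overline h=\Gamma_{2B}h_- .
\]
The function $h_+$ is upper semicontinuous, and the supremum can be restricted
to $t\in[-2B,0]$. So $\underline h$ is upper semicontinuous. It is also
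monotone, and
\[
-B\le\underline h\le B\le\overline h\le3B,\qquad
\mathscr T\underline h\ge\underline h,\qquad
\mathscr T\overline h\le\overline h .
\]
The iterates $\mathscr T^j\underline h$ are monotone Borel functions which
increase with $j$ and stay below $\overline h$. Their pointwise limit $h$
satisfies $\mathscr Th=h$, which is \eqref{eq:main}. \qed

\section{Consequences of the theorems and their proofs}

\subsection{Hull functions for all frequencies}

\begin{corollary}\label{cor:all}
If $\min\partial_\alpha^2V<-2$, then for every $\omega>0$ equation
\eqref{eq:main} with $\lambda=0$ has a bounded monotone Borel solution. If
$\omega$ is not resonant, the same holds for all sufficiently small $|\lambda|$.
\end{corollary}

\begin{proof}
Consider an atom $x$ of a $\mu$-ground state, $\mu\ge0$. If both adjacent bonds
have positive length, minimality gives $2+V_\theta''(x)\ge0$. Otherwise the atom
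is repeated. Deleting one copy lowers the energy by $V_\theta(x)+\mu$, so
$V_\theta(x)=0$ and $V_\theta''(x)\ge0$. Hence $\mathscr N_\mu$ misses the set
$\{\partial_\alpha^2V<-2\}$, and no spacing is sliding. By
Theorem~\ref{thm:label}, non-resonant spacings are then pinned. Now apply
Theorem~\ref{thm:hull}.
\end{proof}

The hypothesis is open in $C^2$, and it holds for a $C^1$-dense set of
potentials.

\subsection{The labels}

The set of spacings allowed by Theorem~\ref{thm:label} cannot be reduced. If
$\omega\,k\cdot\alpha=p$, then $V(\theta)=1-\cos(2\pi k\cdot\theta)$ gives a
periodic potential, and $\omega$ is a multiple of its period. Mather's function
has a corner at a rational rotation number unless there is an invariant circle
of periodic orbits with that rotation number \cite{Mat90}. Here such a circle
would force $V_\theta'\equiv0$. So $\omega$ is locked.

Under (H), the proof also bounds the denominator by the width of the plateau:
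\[
p\le C/(\mu_2-\mu_1),
\]
where $C$ is uniform for $\mu_1,\mu_2$ in a compact subset of $(0,\infty)$.
Indeed, by \eqref{eq:sandwich} and the Lipschitz bound,
$|D_\xi(y)-D_\xi(x)|\le C'|y-x|^2$ whenever $x$ is an atom of a track. The set
$L(\xi)$ contains $p$ equally spaced points, each attained at an atom in
$[0,R]$. If $p\ge2$, two of these atoms are within $R/(p-1)$ of each other. So
$\Delta/p\le C'R^2/(p-1)^2$.

\subsection{The sliding alternative is necessary}

The following example is in the spirit of \cite{LS03}. It uses Herman's formula
for the potential with a prescribed invariant graph \cite{Her83}.

\begin{prop}\label{prop:example}
There is $\alpha\in\real^2$ such that, for each $\omega>0$, there are
arbitrarily small analytic potentials for which \eqref{eq:EL} with $\lambda=0$
has no solution with $x_n-n\omega$ bounded, in any environment.
\end{prop}

\begin{proof}
If $\alpha$ is sufficiently Liouville, there is an analytic function $a$ on
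$\torus^2$ of mean zero whose primitives $\int_0^xa(\theta+t\alpha)\,dt$ are
unbounded for every $\theta$. We can scale $a$ to be as small as we like. Put
\[
\Theta_\theta(x)=x+\int_0^xa(\theta+t\alpha)\,dt,\qquad
f_\theta(x)=\Theta_\theta^{-1}\bigl(\Theta_\theta(x)+\omega\bigr).
\]
The formula $V_\theta(x)=\int_{f_\theta^{-1}(x)}^x(f_\theta(t)-x)\,dt$ defines
an analytic function on $\torus^2$. It is close to a constant, and we subtract
its minimum. It satisfies $V_\theta'(x)=f_\theta(x)+f_\theta^{-1}(x)-2x$, so
\eqref{eq:EL} reads
\[
x_{n+1}-f_\theta(x_n)=f_\theta^{-1}(x_n)-x_{n-1}.
\]
Thus the sign of $x_{n+1}-f_\theta(x_n)$ does not depend on $n$, and
$\Theta_\theta(x_n)-n\omega$ is monotone.

Suppose that $x_n-n\omega$ is bounded. Then for one choice of sign, the integral
of $\pm a(\theta+t\alpha)$ over every interval is at least $-C$. These integrals
are unbounded, so one of them exceeds $C+1$. By minimality, the same holds on a
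sequence of disjoint translates of that interval with bounded gaps. Then $\pm a$
has positive mean, a contradiction.
\end{proof}

\end{document}
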